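\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\DD}{\mathcal D_{B,A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Partial-Matching RMS Distance Under Translation:\\ Quasi-Polynomial Lower Bounds in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of translating a set of points and matching it, one-to-one, into a larger set, so that the sum of the squared distances is minimized. Whether this can be done in polynomial time has been asked since Rote solved the case of translations along a line. We show that, under standard assumptions, the answer is negative in every fixed dimension $d\ge3$. A polynomial-time algorithm would imply $\mathrm{FPT}=\mathrm{W}[1]$, and an algorithm that takes $N^{o(\log N/\log\log N)}$ time on inputs of length $N$ would refute the Exponential Time Hypothesis. Both statements hold even when the translation is confined to a plane, so Rote's algorithm cannot be extended from one degree of freedom to two. Unconditionally, we construct sets of at most $n$ points in $\R^3$ for which the cost, as a function of the translation, has $n^{\Omega(\log n/\log\log n)}$ strict local minima.

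\medskip\noindent\textbf{Keywords:} Shape matching, partial matching, RMS distance, parametric assignment, Exponential Time Hypothesis
\end{abstract}

\section{Introduction}

Let $B$ be a pattern of $m$ points in $\R^d$, which we wish to locate in a set $A$ of $n\ge m$ points. The pattern may be translated, each of its points must get its own partner in $A$, and the quality of the fit is the sum of the squared distances between partners. Either half of this task is easy. For a fixed translation it is an assignment problem, and for a fixed matching the best translation aligns two centroids. We prove that, under standard complexity assumptions, the two halves together are intractable already in three dimensions.

\subsection{The partial-matching RMS distance problem}

A \emph{matching} is an injection $\pi:B\to A$. For $t\in\R^d$ put
\[
f(\pi,t)=\sum_{b\in B}\|b+t-\pi(b)\|^2,\qquad F(t)=\min_\pi f(\pi,t),\qquad M_T(B,A)=\min_{t\in\R^d}F(t).
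\]
Following \cite{BA}, we call $M_T(B,A)$ the \emph{partial-matching RMS distance under translation}. All the functions $f(\pi,\cdot)$ have the quadratic part $m\|t\|^2$, so their minimization diagram consists of convex polyhedra. It is called the \emph{partial-matching subdivision} $\DD$.

In the decision version, the points have integer coordinates written in binary, and we ask whether $M_T(B,A)$ is at most a given rational number. We denote the length of the input by $N$.

\subsection{Background}

Rote \cite{Rote} proved that a line passes through at most $m(n-m)+1$ regions of $\DD$, and concluded that the best translation along a line can be found in polynomial time. He worked in the plane and noted that the results extend to higher dimensions. Ben-Avraham, Henze, Jaume, Keszegh, Raz, Sharir and Tubis \cite{BA} bounded the number of regions in $\R^d$ by $O\bigl((n^2m)^d(e\ln m+e)^m/\sqrt m\bigr)$. In the plane they constructed subdivisions with $\Omega(m^2(n-m)^2)$ regions, and showed how to find a local minimum of $F$ in polynomial time and a global minimum in $O(n^3m^{7.5}(e\ln m+e)^m)$ time. Agarwal et al.\ \cite{AKK} gave approximation schemes in the plane, and listed the existence of an exact polynomial-time algorithm as an open problem. The companion problem of \emph{rotating} one of two planar sets of equal size was recently solved in polynomial time \cite{BCS}. Conditional lower bounds are known for the Hausdorff distance \cite{BN} and the earth mover's distance \cite{BSWW} under translation, but in every fixed dimension these bounds are polynomial.

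If the edge costs may be \emph{arbitrary} linear functions of a parameter, then a shortest path, and hence an optimal assignment, can change $n^{\Omega(\log n)}$ times. This is due to Carstensen \cite{Car}; see also \cite{GR,HY,MS}. From these constructions we borrow the idea of making an optimal solution repeat itself at larger and larger scales of the parameter. The constructions themselves are not available to us. They have one parameter, so by Rote's theorem they cannot be realized by translating a point set, in any dimension.

\subsection{Our results}

We reduce the satisfiability of a CNF formula with $k$ variables and length $L$ to the partial-matching problem in $\R^3$, in time $2^{O(\sqrt{k\log k})}L^{O(1)}$. It follows (Theorem~\ref{thm:main}) that for every fixed $d\ge3$ the problem has no polynomial-time algorithm unless $\mathrm{FPT}=\mathrm W[1]$. It also has no $N^{o(\log N/\log\log N)}$-time algorithm under the Exponential Time Hypothesis (ETH) \cite{IP}, which implies that 3-SAT on $k$ variables cannot be solved in time $2^{o(k)}$. Both bounds hold even if only translations in the $xy$-plane are allowed. Together with Rote's theorem, this locates the boundary of polynomial-time solvability for $d\ge3$ between one and two degrees of freedom.

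The same construction shows, with no assumption, that $F$ can have $n^{\Omega(\log n/\log\log n)}$ strict local minima (Theorem~\ref{thm:minima}). Up to the factor $\log\log n$ in the exponent, this matches Carstensen's bound for unrestricted costs. We do not prove NP-hardness. Our embedding uses the third dimension, and we make no claim about planar point sets.

The proof has three parts. Section~\ref{sec:networks} describes an abstract version of the problem, with a parameter in the plane, and a \emph{doubling} operation that makes the behavior of an instance appear at two distant values of the parameter. Each doubling provides one Boolean variable. Done naively, it also multiplies the size by a constant. Section~\ref{sec:many}, the core of the paper, uses the second parameter to perform $q$ doublings while the relevant size grows by a factor of only $O(q^2)$. Section~\ref{sec:geometry} realizes any abstract instance by points in $\R^3$.

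\section{Networks and their doubling}\label{sec:networks}

A \emph{network} is a loopless multigraph with two kinds of nodes. An \emph{inner node} $v$ has an integer \emph{quota} $\beta(v)\ge1$. A \emph{terminal} $z$ has a \emph{position} $a_z\in\Z^2$ and a single edge, which joins it to an inner node. Positions may coincide. Every edge $e$ has an integer \emph{cost} $c(e,v)$ for each of its two endpoints $v$.

A \emph{state} $x$ is an orientation of the edges in which the in-degree of every inner node equals its quota. Its cost $c(x)$ is the sum of $c(e,v)$ over all edges $e$, where $v$ is the head of $e$. A terminal is \emph{occupied} if its edge points to it, and $P(x)$ is the sum of the positions of the occupied terminals. For $t\in\R^2$ we put
\[
\Phi(x,t)=c(x)-2\ip{P(x)}{t},\qquad \Psi(x)=\min_t\bigl(\Phi(x,t)+\|t\|^2\bigr)=c(x)-\|P(x)\|^2 .
\]
Note that $\Psi(x)$ is an integer. We call $x$ a \emph{zero state} if $\Psi(x)=0$. Eventually the edges will be points of $B$, the nodes will be points of $A$, and $\Psi$ will be the cost of a matching at its best translation.

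Fix a network $\cN$ and a nonzero \emph{direction} $u\in\Z^2$. A \emph{height function} assigns an integer $h(v)$ to every node, subject only to $h(z)=\ip{a_z}{u}$ for the terminals. An edge is \emph{flat} if its endpoints have the same height, and \emph{steep} otherwise. A \emph{chain} is a nonempty sequence of steep edges $v_1w_1,\dots,v_lw_l$, together with two vectors $a^-,a^+\in\Z^2$, such that
\begin{equation}\label{eq:chain}
\ip{a^-}{u}<h(v_1)<h(w_1)<h(v_2)<\dots<h(v_l)<h(w_l)<\ip{a^+}{u}.
\end{equation}

Suppose that we are given a height function, a partition of the steep edges into chains, two sets $Z_0,Z_1$ of terminals whose edges are steep, and an integer $K>0$. The \emph{doubling} $\cN'$ of $\cN$ is the following network.

Flat edges are kept, with their costs. For each steep edge $e=vw$, with $h(v)<h(w)$, we create two inner nodes $v',w'$ of quota $2$, private to $e$. We replace $e$ by two \emph{stubs} $vv'$ and $w'w$, and two parallel \emph{copies} $e^0,e^1$ joining $v'$ to $w'$. For each chain we create two terminals, a \emph{source} $z^-$ at $a^-$ and a \emph{sink} $z^+$ at $a^+$, and add the \emph{links}
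\[
z^-v_1',\quad w_1'v_2',\quad\dots,\quad w_{l-1}'v_l',\quad w_l'z^+ .
\]
Extend $h$ by $h(v')=h(v)$, $h(w')=h(w)$ and $h(z^\pm)=\ip{a^\pm}{u}$. The steep edges of $\cN'$ are then exactly the copies and the links. For such an edge $g$, let $\Delta(g)\ge1$ be the difference between the heights of its endpoints. Put $\theta(e^0)=0$, $\theta(e^1)=1$, and $\theta(g)=\frac12$ for a link $g$. The costs of the new edges are the sums of the following contributions.
\begin{enumerate}[(a)]
\item The stub $vv'$ costs $c(e,v)$ if it points to $v$. The stub $w'w$ costs $c(e,w)$ if it points to $w$.
\item A copy or link $g$ costs $2K\theta(g)\Delta(g)$ if it points up.
\item If $v\in Z_j$ (resp., $w\in Z_j$), then $e^j$ costs $1$ if it points to $v'$ (resp., $w'$).
\end{enumerate}
The graph, quotas and positions of $\cN'$ do not depend on $K$, on $Z_0,Z_1$, or on the costs of $\cN$.

The next lemma says that, for large $K$, the network $\cN'$ imitates $\cN$ both near $t=0$ and near $t=Ku$. Let $C$ be the sum of the absolute values of all costs of $\cN$, and let $\chi_j(x)$ be the number of terminals of $Z_j$ that $x$ occupies.

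\begin{lemma}\label{lem:double}
For $j\in\{0,1\}$ there are an injection $x\mapsto x^j$ from the states of $\cN$ to the states of $\cN'$, a vector $G_j$, and an integer $\gamma_j$, all independent of $K$, such that the following hold.
\begin{enumerate}[(i)]
\item The states $x$ and $x^j$ occupy the same terminals of $\cN$, and $P(x^j)=P(x)+G_j$.
\item $\Phi(x^j,jKu)=K\gamma_j+c(x)+\chi_j(x)$.
\item Every state $y$ of $\cN'$ that is not of the form $x^j$ has $\Phi(y,jKu)\ge K\gamma_j+K-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be a state of $\cN'$. Summing the heights of the heads of all edges, first by nodes and then by edges, gives
\[
\ip{P(y)}{u}+\sum_{v\text{ inner}}\beta(v)h(v)=\sum_{g}\min_{v\in g}h(v)+\sum_{g\text{ points up}}\Delta(g).
\]
Thus $\ip{P(y)}{u}=D+\sum_{g\text{ points up}}\Delta(g)$ for an integer $D$ independent of $y$, and
\begin{equation}\label{eq:reduced}
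\Phi(y,jKu)=\tilde c(y)+K\Bigl(-2jD+\sum_{g\text{ points up}}2(\theta(g)-j)\Delta(g)\Bigr),
\end{equation}
where $\tilde c(y)\ge-C$ collects all the costs other than (b).

Call $y$ \emph{$0$-regular} if all links and all copies $e^1$ point down, and \emph{$1$-regular} if all links and all copies $e^0$ point up. The copies $e^j$ contribute nothing to the parenthesis in \eqref{eq:reduced}, so it has the same value $\gamma_j$ for all $j$-regular states. Each edge that violates $j$-regularity increases it by $2|\theta(g)-j|\Delta(g)\ge1$. Hence every state that is not $j$-regular satisfies the inequality in (iii).

Now orient the links and the copies $e^{1-j}$ as $j$-regularity prescribes. For $j=0$, the node $v'$ receives $e^1$ and the node $w'$ receives its link. For $j=1$, the node $v'$ receives its link and $w'$ receives $e^0$. In both cases, each of $v',w'$ needs exactly one more incoming edge from the path $v,v',w',w$ formed by the two stubs and $e^j$. This holds if and only if the path is directed from one end to the other, so that it acts on $v$ and $w$ as an orientation of $e$. The $j$-regular states therefore correspond bijectively to the states of $\cN$. Let $x^j$ be the one corresponding to $x$. The new terminals that it occupies are the sources if $j=0$, and the sinks if $j=1$. This gives (i), with $G_j$ the sum of their positions. Finally, $\tilde c(x^j)=c(x)+\chi_j(x)$, which gives (ii).
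\end{proof}

\section{Bounds on the size of repeated doublings}\label{sec:many}

We will perform $k\ge2$ doublings, called \emph{steps}. Step $i$ uses the direction $u_i=(1,i)$. Heights of inner nodes can be chosen afresh in every step. In particular, we can always give all inner nodes the height $0$, and then only the edges at terminals can be steep. The quantity to control is therefore the number of terminals. A chain creates two terminals regardless of its length, so we want to arrange most steep edges in long chains.

\subsection{Scheduling the chains}

\begin{lemma}\label{lem:schedule}
Let $q$ be a power of two, let $0\le i_0\le k-q$, and let $\cN$ be a network with at most $W$ terminals, where $W$ is a positive multiple of $4^q$. Let $H\ge1$ be an integer with $|\ip{a_z}{u_i}|\le H$ for all terminals $z$ and all $1\le i\le k$. Starting from $\cN$, one can choose heights and chains for the steps $i_0+1,\dots,i_0+q$ so that the following hold.
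\begin{enumerate}[(i)]
\item At most $2q^2W$ terminals and at most $6^qW$ edges are added.
\item In each step, the edge at every terminal with position $(1,0)$ is steep.
\item All heights and new coordinates have $O(\log H+8^q\log k)$ bits.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof has two parts. We first replace heights by a linear order that is valid in all the steps. We then choose the chains by a recursive procedure.

\smallskip\noindent\emph{Levels.}
Every node gets a nonnegative integer \emph{level}. The nodes of $\cN$ have level $0$, and its inner nodes have height $0$ throughout. So heights on level $0$ lie in $[-H,H]$. New nodes get positive levels. For $s\ge1$ put
\[
\sigma_s=4H(2k)^s,\qquad J_s=[\sigma_s/2,\ k\sigma_s)=[\sigma_s/2,\ \sigma_{s+1}/2).
\]
The intervals $[-H,H],J_1,J_2,\dots$ are disjoint and appear in this order. Sinks get odd levels and sources get even levels, and all terminals of one positive level are created in the same step. A terminal of level $s$ created in step $i$ has the position
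\[
a^+=(\sigma_s,0)\quad\text{if it is a sink},\qquad a^-=(-2H,0)+\sigma_s(-i,1)\quad\text{if it is a source}.
\]
The sink has height $\sigma_s\in J_s$ in every step. The source has height $-2H+(i'-i)\sigma_s$ in step $i'$. Thus \emph{a source lies below all earlier nodes in the step that creates it, and lies in $J_s$ in every later step.} This is the only place where two parameters are needed.

In every step after its creation, an inner node of odd level $s$ is given the height $\sigma_s$. An inner node of even level $s>0$ is given the height of the sources of that level; such a level will be used for inner nodes only after its sources exist. The level of an inner node may be changed between steps. At the start of each step, nodes on the same positive level have the same height, and a higher level means a greater height. In particular, no inner node has height $1$, which proves (ii).

It follows that a single steep edge can serve as a chain, and so can any set of edges whose endpoints span pairwise disjoint, nondegenerate, closed intervals of positive levels. In both cases \eqref{eq:chain} holds if the sink gets a level above those of all the endpoints.

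\smallskip\noindent\emph{The procedure.}
The \emph{descendants} of an edge set after a step are its flat edges, together with the stubs, copies and links made from the chains of its steep edges. Descendants after several steps are defined by iteration.

The procedure $\Pi(E,p,I)$ receives a set $E$ of edges, a power of two $p$, and an interval $I$ of $8^p$ unused levels. This interval starts at an odd level and lies above the levels of all endpoints of $E$. In each of the next $p$ steps, the procedure partitions the steep descendants of $E$ into chains. It gives levels in $I$ to the nodes it creates, and changes the level of no other node. After its last step it moves all inner nodes that it has created, including those of its recursive calls, to the first level of $I$. At that point there are three kinds of descendants of $E$.
\begin{itemize}
\item \emph{Outer} edges have an endpoint that was not created by the call. There are at most $2|E|$ of them, since a doubling replaces each edge at an existing node by exactly one edge at that node.
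\item \emph{Pendant} edges are the edges at the terminals created by the call. Both their endpoints have levels in $I$.
\item The remaining edges join two inner nodes created by the call. They are flat for as long as these nodes stay on a common level.
\end{itemize}

For $p=1$, every steep edge of $E$ forms a chain by itself. The sinks and sources get the first two levels of $I$.

We now describe $\Pi(E,2p,I)$. Since $(4^p+1)8^p+2p\le8^{2p}$, we can cut from the start of $I$ consecutive intervals $I_1,\dots,I_{4^p},I'$ of $8^p$ levels each, followed by an interval $I''$ of $2p$ levels. Split $E$ as evenly as possible into sets $E_1,\dots,E_{4^p}$. For the first $p$ steps, run the calls $\Pi(E_r,p,I_r)$ side by side. Let $\tau$ be the largest number of terminals created by one of them. For the last $p$ steps, run the following two processes side by side. The nodes created so far do not move during these steps, so edges of the third kind stay flat.
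\begin{enumerate}[(1)]
\item Run $\Pi(E',p,I')$, where $E'$ consists of the outer edges of all the $4^p$ calls. We have $|E'|\le2|E|$.

\item The pendant edges of different calls lie in different intervals $I_r$. The flat ones stay flat. We partition the steep ones into at most $\tau$ chains, each taking at most one edge from each call. In each step, the sinks and sources get the next two levels of $I''$, and the new nodes $v',w'$ get the levels of $v,w$. The stubs then stay flat. The steep edges made from one chain split into four chains for the next step: the copies $e^0$, the copies $e^1$, the link at the source, and all the other links. This process creates at most $2\tau(1+4+\dots+4^{p-1})\le4^p\tau$ terminals.
\end{enumerate}

\smallskip\noindent\emph{Counting.}
We claim that if $|E|\le w$ and $4^p$ divides $w$, then $\Pi(E,p,I)$ creates at most $2p^2w$ terminals. This is clear for $p=1$. For $2p$, each $E_r$ has at most $w/4^p$ edges, and $4^p$ divides $w/4^p$. By induction, $4^p\tau\le2p^2w$. The first $p$ steps, process (1), and process (2) therefore create at most
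\[
2p^2w+2p^2\cdot2w+2p^2w=2(2p)^2w
\]
terminals, as claimed.

To prove the lemma, run $\Pi(E,q,\{1,\dots,8^q\})$, where $E$ is the set of edges at the terminals of $\cN$. All other edges of $\cN$ stay flat. A step turns a chain of $l$ edges into $5l+1\le6l$ edges, so $E$ ends with at most $6^qW$ descendants. This completes the proof of (i). No level exceeds $8^q$, which gives (iii).
\end{proof}

\subsection{Choosing the costs}

After $q$ doublings, the original network is imitated at $2^q$ values of the parameter. We now make all these values compete on equal terms for the minimum of $\Psi$.

\begin{lemma}\label{lem:round}
In the setting of Lemma~\ref{lem:schedule}, assume that $\cN$ has a state and that $\Psi\ge0$ on all its states. For $1\le r\le q$ and $j\in\{0,1\}$, let $Z_{r,j}$ be a set of terminals of $\cN$ with position $(1,0)$. Then there is a network $\cN^*$, containing the terminals of $\cN$, with the following properties.
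\begin{enumerate}[(i)]
\item $\cN^*$ has a state, and $\Psi\ge0$ on all its states.
\item The zero states $x^*$ of $\cN^*$ correspond bijectively to the pairs $(x,\delta)$, where $\delta\in\{0,1\}^q$ and $x$ is a zero state of $\cN$ that occupies no terminal of $Z_{1,\delta_1}\cup\dots\cup Z_{q,\delta_q}$. The states $x^*$ and $x$ occupy the same terminals of $\cN$, and $P(x^*)$ determines both $\delta$ and $P(x)$.
\item $\cN^*$ has at most $4q^2W$ terminals, and at most $7^qW$ more edges than $\cN$.
\item If the numbers in $\cN$ have at most $\ell$ bits and $\cN^*$ has $S$ edges, then the numbers in $\cN^*$ have $O\bigl(q(\ell+8^q\log k+\log S)\bigr)$ bits. The network can be computed in time polynomial in $S$, $W$, $k$ and $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cN=\cN_0,\cN_1,\dots,\cN_q$ be the successive doublings given by Lemma~\ref{lem:schedule}, where the $r$-th one uses the sets $Z_{r,0},Z_{r,1}$. Their positions are already fixed, and only the values of $K$ remain to be chosen. Let $R$ be the least integer larger than the sum of the norms of the positions in $\cN_q$, and put $\Gamma=4R^2+1$.

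For a state $x$ of $\cN$ and $\delta\in\{0,1\}^r$, let $x^\delta$ be the state of $\cN_r$ obtained by applying the injections of Lemma~\ref{lem:double} for the bits $\delta_1,\dots,\delta_r$ in turn. Then $P(x^\delta)=P(x)+G_\delta$, where $G_\delta$ is independent of $x$ and $\|G_\delta\|\le R$. Let $\chi_\delta(x)$ be the sum, over $r'\le r$, of the number of terminals of $Z_{r',\delta_{r'}}$ that $x$ occupies. By induction on $r$ we find $t_\delta\in\Z^2$ and $g_\delta\in\Z$ such that
\begin{equation}\label{eq:inv}
\begin{aligned}
\Phi(x^\delta,t_\delta)&=g_\delta+c(x)+\chi_\delta(x)&&\text{for all states $x$ of $\cN$},\\
\Phi(y,t_\delta)&\ge g_\delta+\Gamma&&\text{for all other states $y$ of $\cN_r$}.
\end{aligned}
\end{equation}
For $r=0$ take $t_\delta=0$ and $g_\delta=0$. To pass from $\cN_r$ to $\cN_{r+1}$, let $u,C,G_j,\gamma_j,\chi_j$ refer to this doubling. Let $K$ be the least integer with
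\[
K\ge\Gamma+C+\max_{\delta\in\{0,1\}^r}\bigl(|g_\delta|+4R\|t_\delta\|\bigr),
\]
and put $t_{\delta j}=t_\delta+jKu$ and $g_{\delta j}=g_\delta+K\gamma_j-2\ip{G_j}{t_\delta}$. By Lemma~\ref{lem:double}(i) and (ii), every state $y$ of $\cN_r$ satisfies
\[
\Phi(y^j,t_{\delta j})-g_{\delta j}=\Phi(y,t_\delta)-g_\delta+\chi_j(y).
\]
By Lemma~\ref{lem:double}(iii), every other state $y'$ of $\cN_{r+1}$ satisfies
\[
\Phi(y',t_{\delta j})-g_{\delta j}\ge K-C-|g_\delta|-4R\|t_\delta\|\ge\Gamma .
\]
This proves \eqref{eq:inv}. The choice of $K$ also shows, by induction, that the points $t_\delta$ for distinct strings of equal length are at distance at least $\Gamma$ from each other.

We obtain $\cN^*$ from $\cN_q$ by adding a star as a new component. Its center has quota $2^q-1$, and it has one terminal for each $\delta\in\{0,1\}^q$, at position $t_\delta-G_\delta$. The edge of this terminal costs $\|t_\delta\|^2-2\ip{G_\delta}{t_\delta}-g_\delta$ if it points to the terminal, and $0$ otherwise. Exactly one terminal of the star is occupied, so a state of $\cN^*$ is a pair $(y,\delta)$, with $y$ a state of $\cN_q$. Expanding the square gives
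\[
\Psi(y,\delta)=\Phi(y,t_\delta)-g_\delta-\|P(y)-G_\delta\|^2 .
\]
By \eqref{eq:inv}, this equals $\Psi(x)+\chi_\delta(x)$ if $y=x^\delta$, and is at least $\Gamma-4R^2=1$ otherwise. Moreover, $P(x^\delta,\delta)=P(x)+t_\delta$, where $\|P(x)\|\le R<\Gamma/2$. This proves (i) and (ii). Part (iii) follows from Lemma~\ref{lem:schedule}(i), since $2^q\le W$.

For (iv), let $Y\ge2$ bound $R$, $S$, the norms of the directions, and the absolute values of all heights. Choosing $H$ minimal, we can take $\log Y=O(\ell+8^q\log k+\log S)$. Let $M_r$ be the largest of $\Gamma$, $C$, $|g_\delta|$ and $\|t_\delta\|$ after $r$ doublings. The next doubling has $K=O(YM_r)$ and $|\gamma_j|=O(Y^2)$, and it increases $C$ by $O(KY^2)$. Hence $M_{r+1}\le Y^{O(1)}M_r$, and all numbers in $\cN^*$ have $O(q\log Y)$ bits. The procedure $\Pi$ makes $2^{O(q)}=W^{O(1)}$ calls, and all the numbers are given by explicit formulas, so the time bound follows.
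\end{proof}

\subsection{Encoding a formula}

\begin{theorem}\label{thm:network}
Given a CNF formula with $k\ge2$ variables and $L$ occurrences of literals, one can compute, in time $2^{O(\sqrt{k\log k})}L^{O(1)}$, a network that has a state and satisfies $\Psi\ge0$ on all states. It has a zero state if and only if the formula is satisfiable. Moreover, the number of distinct vectors $P(x)$, over the zero states $x$, is at least the number of satisfying assignments.
\end{theorem}

\begin{proof}
Let $q$ be the least power of two with $q\ge\sqrt{k\log_2k}$. Add dummy variables so that $q$ divides $k$; this at most triples $k$. We may assume that there is a clause, that no clause is empty and, by repeating literals, that every clause has at least two of them.

We start with one star for each clause. It has a terminal at $(1,0)$ for each literal of the clause, and the quota of its center is one less than its degree. A state thus selects one literal from each clause, namely the occupied one. All states have the same vector $P$. We set both costs of one edge to $\|P\|^2$ and all other costs to $0$. Then every state is a zero state.

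Apply Lemma~\ref{lem:round} for $i_0=0,q,\dots,k-q$. Start with $W=4^qL$, and multiply $W$ by $4q^2$ after each application. Let $Z_{r,j}$ consist of the terminals of those literals of variable $i_0+r$ that are false when this variable has the value $j$. By Lemma~\ref{lem:round}(ii), a zero state of the final network amounts to a selection of one literal from each clause, together with an assignment that makes all selected literals true. Its vector $P$ determines the assignment.

The final network has at most
\[
L+\frac kq\cdot7^q\cdot(4q^2)^{k/q}\cdot4^qL=2^{O(q+(k/q)\log q)}L=2^{O(\sqrt{k\log k})}L
\]
edges. By Lemma~\ref{lem:round}(iv), its numbers have $(O(q))^{k/q}\,2^{O(q)}\log L=2^{O(\sqrt{k\log k})}\log L$ bits. The time bound follows.
\end{proof}

\section{The partial-matching RMS distance under translation in $\R^3$}\label{sec:geometry}

\subsection{Realizing a network by points}

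We use two classical ideas. Least-squares assignments can be certified by prices on the points \cite{AHA}, and sites on the moment curve in $\R^3$ can have pairwise adjacent cells \cite{DV}. The terminals will form a tiny, almost horizontal cluster. We bend it slightly in the third dimension, so that each of its points is attractive to only one point of $B$.

\begin{lemma}\label{lem:embed}
Given a network that has a state, one can compute in polynomial time sets $A,B\subset\Q^3$ with $|B|\le|A|$, rational numbers $F_0$ and $\mu>0$, and a rational homothety $t\mapsto s(t)$ of $\R^3$, such that every matching $\pi$ satisfies
\begin{equation}\label{eq:normal}
f(\pi,t)=F_0+\mu\bigl(\psi_\pi+\|s(t)-s_\pi\|^2\bigr)
\end{equation}
for some $\psi_\pi\in\R$ and $s_\pi\in\R^3$, and the following hold.
\begin{enumerate}[(i)]
\item Certain matchings, called \emph{proper}, each represent a state, and every state is represented. If $\pi$ represents $x$, then $|\psi_\pi-\Psi(x)|\le\frac1{10}$ and $\|s_\pi-(P(x),0)\|\le\frac1{10}$.
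\item Every other matching has $\psi_\pi\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide the edge at each terminal by an inner node of quota $1$, keeping the two costs at the original endpoints. This preserves the states and the functions $c$ and $P$, and gives the terminals distinct neighbors. Next, perturb the positions by small rational amounts, so that their second coordinates become distinct, while each $P(x)$ and $\Psi(x)$ changes by less than $\frac1{100}$. Number the terminals $z_1,\dots,z_T$ so that their positions $(\xi_r,\zeta_r)$ satisfy $\zeta_1>\dots>\zeta_T$. Identify the inner nodes with the integers $1,2,\dots$, so that $z_r$ is adjacent to $r$. Let $E$ be the edge set and put $m=|E|+1$.

We use a small rational $\varepsilon>0$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ below depend on the network but not on $\varepsilon$. They lie between $2^{-\mathrm{poly}}$ and $2^{\mathrm{poly}}$ in the size of the network, so $\varepsilon$ can be chosen with polynomially many bits. Until the end of the proof we allow points to coincide.

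\smallskip\noindent\emph{The set $A$.}
Put $\omega_1=0$ and $\omega_{i+1}=\omega_i+i(i+1)(\zeta_{i+1}-\zeta_i)$. For fixed $r$, the sequence $\omega_i-r^2\zeta_i$ has increments $(r^2-i(i+1))(\zeta_i-\zeta_{i+1})$. These are positive for $i<r$ and negative for $i\ge r$. Hence
\begin{equation}\label{eq:exposed}
\omega_i-r^2\zeta_i\quad\text{attains its maximum only at } i=r .
\end{equation}
The points of $A$, and their \emph{prices} $\rho$, are
\begin{align*}
\alpha_v&=(v,v^2,v^3),&\rho(\alpha_v)&=v^4+v^3/\varepsilon,&&\text{taken $\beta(v)$ times, for each inner node $v$},\\
\alpha_{z_r}&=(\varepsilon\xi_r,\varepsilon\zeta_r,\varepsilon^2\omega_r),&\rho(\alpha_{z_r})&=0,&&\text{for each terminal $z_r$},\\
\alpha_*&=(0,0,-1),&\rho(\alpha_*)&=1.
\end{align*}
The \emph{utility} of $\alpha\in A$ for a vector $y$ is $U(y,\alpha)=\ip{y}{\alpha}-\rho(\alpha)$.

\smallskip\noindent\emph{A vector for each edge.}
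Let $e$ be an edge with endpoints $v,w$, where a terminal endpoint counts as the integer $0$. Define $y_e^0\in\Z^3$ by the polynomial identity
\[
\ip{y_e^0}{(X,X^2,X^3)}-X^4=v^2w^2-(X-v)^2(X-w)^2 .
\]
Put $y_e=y_e^0+(\kappa_e,0,1/\varepsilon)$, with $\kappa_e=O(\varepsilon)$ specified below, and $y_*=-\sum_ey_e$. We claim that $U(y_e,\cdot)$ is maximized exactly at the points of the two endpoints of $e$, and $U(y_*,\cdot)$ exactly at $\alpha_*$. In each case all other points fall short by $\Omega(\varepsilon)$.

For every inner node $X$ we have
\[
U(y_e,\alpha_X)=v^2w^2-(X-v)^2(X-w)^2+\kappa_eX .
\]
The terminal points have utility $O(\varepsilon)$ for $y_e$, and $\alpha_*$ has utility $-1/\varepsilon+O(1)$. If $e$ joins two inner nodes, we take $\kappa_e=0$, and the claim follows since $v^2w^2\ge1$. If $e$ joins $r$ to $z_r$, then $y_e^0=(0,-r^2,2r)$, and
\[
U(y_e,\alpha_{z_i})=\varepsilon(\omega_i-r^2\zeta_i)+\varepsilon\kappa_e\xi_i+2r\varepsilon^2\omega_i .
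\]
We define $\kappa_e$ by the linear equation $U(y_e,\alpha_{z_r})=\kappa_er$, whose right-hand side is $U(y_e,\alpha_r)$. Its solution is indeed $O(\varepsilon)$. By \eqref{eq:exposed}, the other terminal points fall short by $\Omega(\varepsilon)$, and the other inner nodes have utility at most $-1+O(\varepsilon)$. Finally, $y_*=(0,0,-|E|/\varepsilon)+O(1)$. So its utility is $|E|/\varepsilon+O(1)$ at $\alpha_*$, is $O(\varepsilon)$ at the terminal points, and is negative at the rest. This proves the claim.

Call an injection $\pi:E\cup\{*\}\to A$ \emph{proper} if it maps each edge to a point of one of its endpoints, maps $*$ to $\alpha_*$, and uses all points of positive price. Such a $\pi$ represents a state, in which each edge points to the chosen endpoint, and every state arises in this way. For any injection $\pi$,
\begin{equation}\label{eq:dual}
\sum_{g\in E\cup\{*\}}\ip{y_g}{\pi(g)}=\sum_{g\in E\cup\{*\}}U(y_g,\pi(g))+\sum_{\alpha\text{ used}}\rho(\alpha).
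\end{equation}
By the claim, this sum has the same value for all proper injections, and is smaller by $\Omega(\varepsilon)$ for all others.

\smallskip\noindent\emph{The set $B$.}
It consists of the $m$ points
\[
b_e=\lambda y_e+(\nu_e,0,0)\quad(e\in E),\qquad b_*=-\sum_eb_e ,
\]
where we choose first the numbers $\nu_e$ and then $\lambda$. We identify matchings with injections as above. Let $\Sigma_\pi$ be the sum of the points of $A$ used by $\pi$. Since the points of $B$ sum to zero,
\begin{equation}\label{eq:expand}
f(\pi,t)=\sum_g\|b_g\|^2+\sum_{\alpha\text{ used}}\|\alpha\|^2-2\sum_g\ip{b_g}{\pi(g)}-\frac{\|\Sigma_\pi\|^2}{m}+m\Bigl\|t-\frac{\Sigma_\pi}{m}\Bigr\|^2 .
\end{equation}
Let $\Sigma_0$ be the sum of the points of positive price. Put $\mu=\varepsilon^2/m$ and $s(t)=(mt-\Sigma_0)/\varepsilon$. The last term of \eqref{eq:expand} is then $\mu\|s(t)-s_\pi\|^2$, with $s_\pi=(\Sigma_\pi-\Sigma_0)/\varepsilon$.

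Suppose that $\pi$ is proper and represents $x$. Then $s_\pi=(P(x),O(\varepsilon))$. Up to an additive constant that is the same for all proper matchings, $\min_tf(\pi,t)$ equals
\[
\sum_{z\text{ occupied}}\Bigl(\|\alpha_z\|^2-\frac2m\ip{\Sigma_0}{\alpha_z}\Bigr)-2\sum_e\nu_e\,\pi(e)_1-\mu\|s_\pi\|^2 ,
\]
where $\pi(e)_1$ is the first coordinate of $\pi(e)$. Charge the term of each terminal to its edge. The two sums then become a sum over the edges, in which the term of $e$ depends only on $\nu_e$ and on the head of $e$. The points of the two endpoints $v,w$ of $e$ differ by at least $\frac12$ in their first coordinate. We can therefore choose $\nu_e$, independently of $\lambda$, so that the term for head $v$ exceeds the term for head $w$ by exactly $\mu(c(e,v)-c(e,w))$. For a suitable, explicitly computable $F_0$, all proper matchings now satisfy \eqref{eq:normal} with
\[
\psi_\pi=c(x)-\|s_\pi\|^2=\Psi(x)+O(\varepsilon^2).
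\]
This gives (i).

Apart from $\sum_g\|b_g\|^2$, which is common to all matchings, the only part of \eqref{eq:expand} that depends on $\lambda$ is $-2\lambda$ times the sum \eqref{eq:dual}. Hence a sufficiently large $\lambda$, with polynomially many bits, makes $\psi_\pi\ge2$ for all matchings that are not proper.

Finally, we move the points slightly to make them distinct. The form \eqref{eq:normal} persists. Since $\psi_\pi$ and $s_\pi$ are polynomials of degree at most two in the coordinates, moves of size $2^{-\mathrm{poly}}$ preserve (i) and (ii).
\end{proof}

\subsection{Finding a global minimum}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $d\ge3$ be fixed. Satisfiability of a CNF formula with $k\ge2$ variables and $L$ occurrences of literals reduces, in time $2^{O(\sqrt{k\log k})}L^{O(1)}$, to deciding whether $M_T(B,A)$ is at most a given number, for sets $A,B\subset\Z^d$. Consequently:
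\begin{enumerate}[(i)]
\item Unless $\mathrm{FPT}=\mathrm W[1]$, this problem cannot be solved in polynomial time.
\item Unless ETH fails, it cannot be solved in time $N^{o(\log N/\log\log N)}$.
\end{enumerate}
The same holds if only translations in the plane of the first two coordinates are allowed.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:embed} to the network of Theorem~\ref{thm:network}. If the formula is unsatisfiable, every state has $\Psi\ge1$, so $F(t)\ge F_0+0.9\mu$ for all $t$. If it is satisfiable, let $\pi$ represent a zero state $x$. At the translation $t$ with $s(t)=(P(x),0)$ we have $f(\pi,t)\le F_0+0.11\mu$. The threshold $F_0+\mu/2$ thus separates the two cases, even if $t$ is restricted to the horizontal plane on which the third coordinate of $s(t)$ vanishes. Shift $B$ so that this plane passes through the origin, and scale to make all coordinates integers. For $d>3$, append zero coordinates to all the points; translating in the new directions only increases the cost.

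(i) We reduce from the $\mathrm W[1]$-complete problem of finding a clique of size $\kappa\ge2$ in a graph with $V$ vertices \cite{DF}. Use $\kappa$ blocks of $\lceil\log_2V\rceil$ variables. For every two blocks, and every pair of values that does not name two adjacent vertices, add a clause that forbids this pair. Then $k=\kappa\lceil\log_2V\rceil$ and $L=(\kappa V)^{O(1)}$. For fixed $\kappa$ we have $\sqrt{k\log k}=o(\log V)$, so the reduction takes time $g(\kappa)V^{O(1)}$ for a computable function $g$. A polynomial-time algorithm for our problem would therefore make the clique problem fixed-parameter tractable.

(ii) A 3-CNF formula without repeated clauses has $L=O(k^3)$. It yields an instance with $\log N=O(\sqrt{k\log k})$, and so with $\log^2N/\log\log N=O(k)$. An algorithm as in (ii) would solve 3-SAT in time $2^{o(k)}$.
\end{proof}

\noindent\emph{Remarks.} (1) The optima in the two cases of the reduction differ by a factor of at least $1+2^{-\mathrm{poly}(N)}$. Hence, unless $\mathrm{FPT}=\mathrm W[1]$, no algorithm for $d\ge3$ computes a $(1+\eta)$-approximation in time polynomial in $N$ and $\log(1/\eta)$.

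(2) Large coordinates are necessary. For integer coordinates in $[-Q,Q]$, an optimal translation is a difference of two centroids, so it lies in $\frac1m\Z^d\cap[-2Q,2Q]^d$. The problem then reduces to $(4mQ+1)^d$ assignment problems.

\subsection{The number of local minima}

\begin{theorem}\label{thm:minima}
For every sufficiently large $n$ there are sets $A,B\subset\R^3$, with $|B|\le|A|\le n$, for which $F$ has $n^{\Omega(\log n/\log\log n)}$ strict local minima, lying in the interiors of distinct regions of $\DD$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:network} and Lemma~\ref{lem:embed} to a tautology on $k$ variables. The resulting sets have $2^{O(\sqrt{k\log k})}$ points, which is at most $n$ for a suitable $k=\Omega(\log^2n/\log\log n)$. The zero states have at least $2^k$ distinct vectors $P\in\Z^2$.

Fix one such vector. Among the matchings that represent zero states with this vector, let $\pi$ minimize $\psi_\pi$. Then $\psi_\pi\le0.1$. We compare $\pi$ with any other matching $\pi'$ at the translation $t$ with $s(t)=s_\pi$, using \eqref{eq:normal}. If $\pi'$ does not represent a zero state, then $\psi_{\pi'}\ge0.9$. If it represents a zero state with a different vector, then $\|s_\pi-s_{\pi'}\|\ge0.8$, so $\psi_{\pi'}+\|s_\pi-s_{\pi'}\|^2\ge0.54$. In the remaining case $\psi_{\pi'}\ge\psi_\pi$, so either $\pi'$ is strictly worse at $t$, or $f(\pi',\cdot)$ and $f(\pi,\cdot)$ are the same function.

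Thus $F=f(\pi,\cdot)$ in a neighborhood of $t$. So $t$ is interior to a region of $\DD$, and it is a strict local minimum of $F$. Different vectors $P$ give different translations $t$, and the interior of a region contains at most one local minimum. We obtain at least $2^k=n^{\Omega(\log n/\log\log n)}$ such minima.
\end{proof}

\end{document}
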